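\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amscd,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Fibered Dehn twists of finite order, Poincar\'e duality and scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study fibered Dehn twists on complements of Donaldson hypersurfaces. If such a twist has finite order, then the hypersurface has degree one, the complement satisfies Poincar\'e duality, and its Betti numbers determine those of the hypersurface and of the ambient manifold. This strengthens a theorem of Chiang, Ding and van Koert and removes its hypotheses on the fundamental group and the first Chern class. We determine the order of the twist for all smooth ample divisors in projective surfaces and threefolds. We also find subcritical Weinstein domains on which the twist is smoothly trivial but has infinite symplectic order.
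\end{abstract}
\maketitle

\section{Introduction}
A Weinstein domain with periodic Reeb flow on its boundary has a distinguished symplectic mapping class, whether or not it contains a Lagrangian sphere. One rotates a collar along the Reeb orbits, by an angle that changes from a full turn to zero across the collar. The resulting map $\tau$ is the \emph{fibered Dehn twist}. For $T^*S^2$ it is the square of the usual Dehn twist and has infinite order, as Seidel proved \cite{Se2}. For a ball it is trivial. Here ``order'' and ``trivial'' refer to symplectic isotopy relative to the boundary.

The main examples are the complements $W=M-\nu(H)$ of adapted Donaldson hypersurfaces $H$ in integral symplectic manifolds $(M^{2n},\omega)$. Biran and Giroux \cite{BG} showed that $\tau$ is often nontrivial. Its powers were treated in \cite{CDvK} by means of the mean Euler characteristic.

\begin{theorem*}[Chiang, Ding and van Koert]
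Assume that $n\geq3$, $\pi_1(M)=0$, $[\omega]$ is primitive, $c_1(M)=c[\omega]$, and $H$ is dual to $k[\omega]$. If $\tau^N$ is trivial for some $N\geq 1$, there are three possibilities:
\begin{itemize}
\item $c\geq k$, $k\nmid N$ and $\chi(H)=\chi(M)=0$;
\item $c=k$, $k\mid N$ and $\chi(H)=0$;
\item $c>k$, $k\mid N$ and $((c-k)k+1)\chi(H)=(c-k)k\chi(M)$.
\end{itemize}
\end{theorem*}

Several other criteria have been found since. Uljarevi\'c \cite{Ul} proved that $\tau$ itself is nontrivial if $c_1(W)=0$ and the mod $2$ Betti numbers of $W$ are not symmetric; see \cite{Dr} for extensions. He also proved that $\tau$ has infinite order if symplectic cohomology is large enough. Cant, Hedicke and Kilgore \cite{CHK} showed that $SH^*(W;\Z_2)\neq0$ suffices. For projective $M$, Zhou \cite[Corollary 6.11]{Zh} obtained infinite order when intersection with $H$ does not map $H_*(M;\Q)$ onto $H_{*-2}(H;\Q)$.

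Our first result (Theorem~\ref{thm:main}) makes no assumption on $\pi_1$ or $c_1$. We write $p_X(t)$ for the Poincar\'e polynomial of a space $X$.

\begin{theorem*}
Let $H$ be an adapted Donaldson hypersurface in $(M^{2n},\omega)$, $n\geq2$, dual to $k[\omega]$. If $\tau$ has finite order, then $k=1$, and there is an integer $r$ with $n/2\leq r\leq n$ such that
\begin{enumerate}
\item some $A\in\pi_2(M)$ has $A\cdot H=1$ and $c_1(A)=r+1$;
\item $W$ satisfies Poincar\'e duality over $\Z$ in dimension $2n-2r$;
\item over every field, $H^*(M)\to H^*(H)$ is onto, and
$$p_H=(1+t^2+\dots+t^{2r-2})\,p_W,\qquad p_M=(1+t^2+\dots+t^{2r})\,p_W.$$
\end{enumerate}
\end{theorem*}

In the setting of \cite{CDvK}, the first two possibilities therefore never occur. The third requires $k=1$ and $n/2+1\leq c\leq n+1$, and its equation follows from (3) at $t=-1$. The theorem contains Zhou's criterion for infinite order, and gives the symmetry of Betti numbers in \cite{Ul} for all powers of $\tau$. Every pair $(n,r)$ in the stated range occurs with $\tau$ trivial. The conclusions hold whenever $SH^*(W;\Z)=0$. For subcritical $W$, the statement $k=1$ was conjectured by Biran and Cieliebak \cite{BC} and proved by Geiges, Sporbeck and Zehmisch \cite{GSZ}.

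In low dimensions we obtain a complete answer for projective manifolds (Theorem~\ref{thm:class}). We call $(M,H)$ a \emph{scroll over a curve} if $M=\PP(E)$ for an ample vector bundle $E$ on a smooth curve, and $H$ is a smooth member of $|\OO_{\PP(E)}(1)|$.

\begin{theorem*}
Let $H$ be a smooth ample divisor in a projective manifold $M$ of dimension $n=2$ or $3$. Then $\tau$ is trivial if $(M,H)=(\CP^n,\CP^{n-1})$. It is also trivial if $(M,H)$ is a scroll over a curve of genus $g$ with $(g,H^n)\neq(0,n),(1,1)$. In all other cases $\tau$ has infinite order.
\end{theorem*}

The two exceptional scrolls require a different obstruction, which also applies where symplectic cohomology vanishes (Theorem~\ref{thm:sub}).

\begin{theorem*}
Let $H\subset\CP^a\times\CP^b$ be a smooth divisor of bidegree $(1,1)$, with $1\leq a<b$. Then $W$ is subcritical and $\tau$ is smoothly isotopic to the identity relative to the boundary, but $\tau$ has infinite symplectic order.
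\end{theorem*}

We are not aware of an earlier example of such a symplectomorphism on a subcritical domain.

To prove the first theorem we show that the simple Reeb orbits define a class in Floer cohomology, and that multiplication by this class is invertible when $SH^*(W)=0$. Periodicity coming from multiplication by these orbits was established by Uebele \cite{Ue} under an index assumption, and by Gathercole and Simeonov \cite{GS} for monotone compactifications. The leading term of the product was computed for affine varieties by Ganatra and Pomerleano \cite{GP}. Related restrictions on Betti numbers appear in work of Biran and Jerby \cite{BJ} on manifolds with small dual, and of Li and Zhou \cite{LZ} on compactifications of $\mathbb C^n$.

The second obstruction uses curves of minimal area in a fibration over $S^2$. This method is due to Seidel \cite{Se1}. We apply his result to products of projective spaces, and prove a genus one counterpart for the elliptic scroll. For $n=2$ the latter example is closely related to the elliptic twists of Shevchishin and Smirnov \cite{SS}.

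\subsection*{Plan of the paper}
Section~\ref{sec:prelim} fixes the setting and recalls the Floer theory we need. Section~\ref{sec:mult} treats multiplication by the simple orbits, and Section~\ref{sec:fib} treats fibrations over the sphere. The three theorems are proved in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Adapted hypersurfaces}
Throughout, $M^{2n}$ is closed and connected, $n\geq2$, and $H$ is adapted in the sense of \cite{CDvK}. Thus $(M,k\omega)$ is the union of a standard disk bundle $\nu(H)$ and a Weinstein domain $(W,\lambda)$, whose boundary is a Boothby--Wang bundle $\pi:P\to H$. Both $P$ and $H$ are connected. A smooth ample divisor is adapted for any K\"ahler form in its dual class \cite{Bi}, and in the projective case we always use such a form.

On the collar and the end of the completion $\widehat W$ write $\lambda=\rho\alpha$, where the Reeb flow $\phi_t$ of $\alpha$ has minimal period $1$. The Liouville flow identifies the domains $\{\rho\leq\mathrm{const}\}$ up to scale, so when working in $\widehat W$ we take $P=\{\rho=1\}$. The flow of a function $f(\rho)$ is $\phi_{tf'(\rho)}$.

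\subsection{Fibered Dehn twists and loops}
Let $\mathcal G$ be the group of symplectomorphisms of $M$ fixing $H$ pointwise. A loop in $\mathcal G$ has a \emph{normal degree}, namely the number of times it rotates the normal space at a point of $H$. The following is standard; compare \cite{BG,Ev}.

\begin{lemma}\label{lem:loop}
The power $\tau^N$ is trivial if and only if $\mathcal G$ contains a loop of normal degree $N$. In that case there is a Hamiltonian loop $g_t$ on $\widehat W$ with $g_0=\mathrm{id}$ and $g_t=\phi_{Nt}$ at infinity.
\end{lemma}
\begin{proof}
The normal derivative is a Serre fibration from $\mathcal G$ to the gauge group of the symplectic normal bundle of $H$. By the symplectic neighborhood theorem, its fiber is weakly equivalent to the group of symplectomorphisms of $W$ that are the identity near $P$. The gauge group is homotopy equivalent to $\operatorname{Map}(H,S^1)$, whose fundamental group $\Z$ is generated by the rotation loop. The connecting map sends this loop to $\tau^{\pm1}$, which proves the first claim.

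For the second, $\tau^{\pm N}$ is the time-one map of a function of $\rho$ that vanishes inside and has slope $N$ near $P$ and beyond. Compose its flow with an isotopy that undoes $\tau^{\pm N}$. This isotopy is Hamiltonian, since $H^1(W,P;\R)\cong H_{2n-1}(W;\R)=0$.
\end{proof}

\subsection{Floer cohomology}
We use Floer cohomology in all free homotopy classes, with coefficients in $\Z$ or in a field. The following facts are standard \cite{Ab,CO,Ri}.

If a Hamiltonian $K$ has slope in $(j,j+1)$ at infinity, then $HF(K)$ is a finitely generated $\Z_2$-graded group $V_j$ depending only on $j$. There are continuation maps $s:V_j\to V_{j+1}$, and $SH^*(W)=\varinjlim V_j$. We have $V_{-1}=H^*(W,P)$ and $V_0=H^*(W)$, and the map $s$ between them is the usual one. The cap product makes each $V_j$ an $H^*(W)$-module. The pair-of-pants product $HF(K)\otimes HF(K')\to HF(K+K')$ is compatible with the module structures and with continuation.

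Call $\int y^*\lambda-\int K(y)\,dt$ the \emph{level} of an orbit $y$. For $K=f(\rho)$ it equals $\rho f'-f$. The differential, the cap product and increasing continuation maps do not raise the level. For Poisson commuting Hamiltonians, the level of a product is at most the sum of the levels, and the compatibilities above hold for the filtered groups. We perturb degenerate Hamiltonians without further mention, by amounts that are small compared with the gaps between levels.

The next lemma is proved in \cite{CHK} over $\Z_2$, following ideas of Ritter and Uljarevi\'c. We repeat the argument since we need it over $\Z$.

\begin{lemma}\label{lem:vanish}
If $\tau$ has finite order, then $SH^*(W;\Z)=0$.
\end{lemma}
\begin{proof}
Let $g_t$ be as in Lemma~\ref{lem:loop}. The substitution $y(t)\mapsto g_t(y(t))$ identifies Floer complexes and gives isomorphisms $\sigma:V_j\to V_{j+N}$ commuting with $s$. It respects signs, because orientation lines do not depend on the choice of trivialization along an orbit \cite[Chapter 1]{Ab}. Since $g_0=\mathrm{id}$, the map $\sigma$ is $H^*(W)$-linear.

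Hence $SH^*(W)$ is the direct limit of $V_0$ under the $H^*(W)$-linear map $s^N\sigma^{-1}:V_0\to V_{-N}\to V_0$. This map factors through $H^*(W,P)$, so it is multiplication by an element of $H^{>0}(W)$. It is therefore nilpotent.
\end{proof}

\section{Multiplication by the simple orbits}\label{sec:mult}

\subsection{Choice of Hamiltonians}
Fix an integer $m\geq1$ and $0<\epsilon<1/(3m+3)$. We use two functions of $\rho$, both constant on the inner part of $W$.
\begin{itemize}
\item $F$ is convex and vanishes on the inner part. It has $F'(1)=1$ and slope $1+\epsilon$ at infinity. We require $F''>0$ wherever $0<F'<1+\epsilon$, and take $F''$ very small near $\rho=1$.
\item $G$ is a positive constant up to some $\rho_1<1$ close to $1$. It then decreases strictly to a nondegenerate minimum $G(1)=0$, and is convex and eventually linear for $\rho\geq1$. We take $G$ so $C^2$-small that $F+G$ has no nonconstant $1$-periodic orbits outside $P$.
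\end{itemize}
Let $K$ be one of $G$, $F+G$, or $jF$ with $1\leq j\leq m+1$. The orbits of $K$ of highest level form the Morse--Bott family $P$. The remaining orbits generate a subcomplex. Write $HF^<(K)$ for its cohomology and $L(K)$ for the cohomology of the quotient. We get an exact sequence
\begin{equation}\label{eq:les}
\cdots\to HF^<(K)\to HF(K)\to L(K)\xrightarrow{\ \partial\ }HF^<(K)\to\cdots .
\end{equation}
The top level is $0$ for $G$, is $j(1-F(1))$ for $jF$, and is $1-F(1)$ for $F+G$. So for $K=G,F,\dots,mF$, multiplication by a cocycle of $CF(F)$ maps the sequence for $K$ to the sequence for $K+F$.

\subsection{The product at the top level}
\begin{lemma}\label{lem:local}
There are $H^*(W)$-linear isomorphisms $L(K)\cong H^*(P)$. For $K=G,F,\dots,mF$, multiplication by $1\in H^0(P)\subset L(F)$ is an isomorphism $L(K)\to L(K+F)$.
\end{lemma}
\begin{proof}
Near $P$ write $K=j\rho+G_K+\mathrm{const}$, where $j$ is an integer and $G_K(\rho)$ is $C^2$-small with a nondegenerate minimum $G_K(1)=0$.

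Define the product on the pair of pants $\Sigma$ using the Hamiltonian term $K\otimes\beta_1+F\otimes\beta_2$. Here $\beta_i$ is a closed $1$-form, equal to $dt$ on the $i$-th input and on the output, and zero on the other input. This term has no curvature. Hence a solution with all ends at the top level has energy tending to zero with the perturbation. The unperturbed solutions of zero energy with ends in $P$ lie in $P$. By compactness, all solutions contributing to the product on the groups $L$ lie in a small neighborhood of $P$. The same holds for the cylinders defining these groups.

The form $j\beta_1+\beta_2$ has integer periods, so it equals $d\vartheta$ for a map $\vartheta:\Sigma\to\R/\Z$. Near $P$ substitute $v(z)=\phi_{\vartheta(z)}(\tilde v(z))$. This turns the equation into the pair-of-pants equation with Hamiltonian term $G_K\otimes\beta_1+G_F\otimes\beta_2$. On cylinders, the corresponding substitution turns the equation for $K$ into that for $G_K$. As in Lemma~\ref{lem:vanish}, signs are respected. Thus $L(K)$ is the local Floer cohomology of the Morse--Bott minimum of $G_K$, which is $H^*(P)$ with its usual module structure.

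Finally, extend $G_K$ and $G_F$ to small functions on $\widehat W$ of the same shape as $G$. Then $1\in H^0(P)$ is the image of the unit in $HF(G_F)=H^*(W)$. Multiplication by the unit is the filtered continuation map from $G_K$ to $G_K+G_F$. On the top quotients this is the identity of $H^*(P)$.
\end{proof}

\subsection{Classes pulled back from the hypersurface}
\begin{lemma}\label{lem:lift}
The image of $V_1=HF(F)\to L(F)=H^*(P)$ contains $\pi^*H^*(H)$.
\end{lemma}
\begin{proof}
Apply the Borel construction of \cite{BO} to $F$, with parameter space $S^{2n+1}$. It gives an equivariant version of \eqref{eq:les}, consisting of modules over $H^*(\CP^n)$. Let $\kappa$ generate $H^2(\CP^n)$. Loop rotation acts trivially on the constant orbits, and acts on the family $P$ by the Reeb flow. By the usual Morse--Bott computation (see \cite[Appendix B]{KvK}), the equivariant connecting map takes the form
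$$\partial^{S^1}:H^*(P\times_{S^1}S^{2n+1})\longrightarrow H^*(W)[\kappa]/(\kappa^{n+1}).$$
No local system appears, because the substitution in Lemma~\ref{lem:local} makes the orbits in $P$ constant. Restriction to a point of $\CP^n$ takes $\partial^{S^1}$ to $\partial$.

Let $a\in H^*(H)$, and let $\tilde a$ be its pullback to $P\times_{S^1}S^{2n+1}$. On this space $\kappa$ is, up to sign, the pullback of the Euler class of $\pi$. Since $\dim H=2n-2$, we get $\kappa^n\tilde a=0$, and so $\kappa^n\partial^{S^1}\tilde a=0$. This says that the constant term of $\partial^{S^1}\tilde a$ vanishes. That term is $\partial\pi^*a$.
\end{proof}

\subsection{Invertibility}
By Lemma~\ref{lem:lift} there is an even class $x\in HF(F)$ with image $1\in H^*(P)$. Let $x_j:V_j\to V_{j+1}$, $0\leq j\leq m$, be multiplication by $x$. Morse theory gives $HF^<(G)=H^*(W,P)$ and $HF^<(F+G)=H^*(W)$. So $x$ also induces an $H^*(W)$-linear map
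$$\mu:H^*(W,P)\longrightarrow H^*(W).$$

\begin{proposition}\label{prop:inv}
Suppose $SH^*(W)=0$. If $m$ is large enough, then $x_0$ and $\mu$ are isomorphisms for every such $x$.
\end{proposition}
\begin{proof}
Choose a convex function $F_-\leq F$ that agrees with $F$ where $F'\leq1-3\epsilon$ and has final slope $1-2\epsilon$. For $1\leq j\leq m+1$, the orbits of $jF_-$ are exactly the orbits of $jF$ below the top level, and the two functions agree near them. The continuation map is triangular with diagonal entries $\pm1$, so it identifies $V_{j-1}=HF(jF_-)$ with $HF^<(jF)$. For $1\leq j\leq m$ the same reasoning identifies $V_j=HF(jF_-+F)$ with $HF^<((j+1)F)$.

The filtered product commutes with continuation. Together with Lemma~\ref{lem:local}, this gives for $1\leq j\leq m$ a commutative diagram with exact rows
$$\begin{CD}
L(jF)@>\partial>>V_{j-1}@>s>>V_j@>>>L(jF)\\
@V\cong VV@Vx_{j-1}VV@Vx_jVV@V\cong VV\\
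L((j+1)F)@>\partial>>V_j@>s>>V_{j+1}@>>>L((j+1)F).
\end{CD}$$
We claim that $s:\ker x_{j-1}\to\ker x_j$ is onto and $s:\coker x_{j-1}\to\coker x_j$ is injective.

If $x_jv=0$, then $v$ has zero image in $L(jF)$, so $v=sw$. Then $x_{j-1}w$ lies in the image of $\partial$, so it equals $x_{j-1}\partial l$ for some $l$. Thus $v=s(w-\partial l)$ with $w-\partial l\in\ker x_{j-1}$. Similarly, if $sv=x_jw$, then $w=sw'$ for some $w'$. Then $v-x_{j-1}w'$ lies in the image of $\partial$, and hence in the image of $x_{j-1}$. This proves the claim.

Since $SH^*(W)=0$ and the $V_j$ are finitely generated, we can choose $J\geq 1$ such that $V_0\to V_J$ vanishes. Then choose $m>J$ such that $V_{J+1}\to V_{m+1}$ vanishes. These choices do not involve $F$ or $x$. The claim gives $\ker x_J=0$ and $\coker x_J=0$. By the five lemma, $x_{J-1},\dots,x_0$ are isomorphisms. One more application, to the sequences \eqref{eq:les} for $G$ and $F+G$, shows that $\mu$ is an isomorphism.
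\end{proof}

\section{Fibrations over the sphere}\label{sec:fib}

\subsection{Trivial twists}
The first lemma is a form of the familiar description of $\tau$ as the total monodromy of a pencil.

\begin{lemma}\label{lem:family}
Let $Y\to\CP^1$ be a smooth projective family. Let $D\cong H\times\CP^1$ be a relatively ample divisor, with $(M,H)$ one of the fibers of $(Y,D)$. Suppose that the normal bundle of $D$ has degree $\pm1$ on $\{\mathrm{pt}\}\times\CP^1$, and that $H^1(M;\R)\to H^1(H;\R)$ is onto. Then $\tau$ is trivial.
\end{lemma}
\begin{proof}
Choose K\"ahler forms $\omega_z$ on the fibers $Y_z$, dual to $D\cap Y_z$ and extending $\omega$. Their restrictions to $H$ are cohomologous K\"ahler forms. Moser's argument along linear paths deforms the inclusions $H\to Y_z$ to a family of symplectic embeddings of $(H,\omega|_H)$ with the same images.

Over a disk in $\CP^1$, Moser's argument also trivializes the family $(Y_z,\omega_z)$. The resulting family of symplectic embeddings $H\to M$ is induced by ambient symplectomorphisms, because closed $1$-forms on $H$ extend to closed $1$-forms on $M$. So the structure group of $Y$ reduces to $\mathcal G$. The clutching loop has normal degree $\pm1$, and Lemma~\ref{lem:loop} applies.
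\end{proof}

Let $(M,H)$ be a scroll over a curve $C$ of genus $g$. Our projective bundles parametrize quotient lines. The section of $E$ defining $H$ has no zeros, since $H$ is irreducible. So $H=\PP(Q)$, where
\begin{equation}\label{eq:ext}
0\to\OO\to E\to Q\to0,\qquad \deg Q=\deg E=H^n.
\end{equation}

\begin{proposition}\label{prop:scroll}
For a scroll with $n\geq2$ and $(g,H^n)\neq(0,n),(1,1)$, the twist $\tau$ is trivial.
\end{proposition}
\begin{proof}
By \cite{Ha}, a bundle on $C$ is ample if and only if all its nonzero quotient bundles have positive degree. So $Q$ is ample and \eqref{eq:ext} does not split.

Conversely, every nonsplit extension $E'$ of $Q$ by $\OO$ is ample, as was observed by Gieseker. Indeed, let $R$ be a quotient bundle of $E'$. The saturation $R_0$ of the image of $\OO$ in $R$ has degree at least $0$, and $R/R_0$ is a quotient of $Q$. Thus $\deg R>0$ unless $\OO\to R$ is an isomorphism, which would split the extension.

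By Riemann--Roch, $h^1(Q^*)=H^n+(n-1)(g-1)$. This number is positive, and it equals $1$ only in the two excluded cases. So we can choose a projective line of nonzero extension classes containing that of $E$. Let $0\to\OO_{\CP^1}(1)\to\mathcal E\to Q\to0$ be the corresponding universal extension on $C\times\CP^1$. Then $Y=\PP(\mathcal E)$ and $D=\PP(Q)\times\CP^1$ satisfy the hypotheses of Lemma~\ref{lem:family}, with normal degree $-1$.
\end{proof}

\subsection{Products of projective spaces}
Suppose now that $\tau^N$ is trivial for some $N\geq1$. Clutching with a loop from Lemma~\ref{lem:loop} gives a symplectic fiber bundle $Y\to S^2$ with fiber $M$, containing $D=H\times S^2$. We use rational coefficients for the rest of this section. Let $u,\delta\in H^2(Y)$ be dual to a fiber and to $D$, and let $h\in H^2(M)$ be dual to $H$. After inverting the loop if necessary,
\begin{equation}\label{eq:delta}
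\delta|_D=h|_H+Nu,\qquad\text{and}\qquad \delta\cdot\eta=0\ \text{ whenever }\eta|_D=0.
\end{equation}

We use the following result of Seidel \cite[Section 6]{Se1}. Let $Y\to S^2$ be a symplectic fiber bundle with fiber $\CP^a\times\CP^b$, where the lines in the two factors have equal area. Then $H^*(Y)$ is a tensor product over $\Q[u]/(u^2)$ of deformations of $H^*(\CP^a)$ and $H^*(\CP^b)$. In particular, any lifts $\xi,\zeta\in H^2(Y)$ of the two hyperplane classes satisfy
\begin{equation}\label{eq:split}
\xi^{a+1}\in\Q\,u\xi^a,\qquad\zeta^{b+1}\in\Q\,u\zeta^b.
\end{equation}

\begin{proposition}\label{prop:prod}
Let $1\leq a\leq b$, and let $H\subset\CP^a\times\CP^b$ be a smooth divisor of bidegree $(1,1)$. Then $\tau$ has infinite order.
\end{proposition}
\begin{proof}
If $b=1$, then $\widehat W=T^*S^2$ and the result is in \cite{Se2}. Let $b\geq2$, and suppose $\tau^N$ is trivial. Choose the lifts $\xi,\zeta$ to vanish on $\{\mathrm{pt}\}\times S^2\subset D$. Then $\delta=\xi+\zeta+Nu$.

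The divisor $H$ is the bundle of lines in the kernel of a surjection $\OO^{b+1}\to\OO(1)$ over $\CP^a$. By the projective bundle relation, the class $f=\sum_{i=0}^b(-\xi)^i\zeta^{b-i}$ vanishes on $H$, and hence on $D$. So \eqref{eq:delta} gives
$$0=\delta f=\zeta^{b+1}-(-\xi)^{b+1}+Nuf.$$
By \eqref{eq:split}, $uf$ is a linear combination of $u\xi^b$ and $u\zeta^b$. By Leray--Hirsch, $f|_M$ is then a linear combination of $\xi^b$ and $\zeta^b$. This is false, since $f$ contains the basis monomial $\xi\zeta^{b-1}$ and $b\geq2$.
\end{proof}

\subsection{The elliptic scroll}
\begin{proposition}\label{prop:ell}
For a scroll with $n\geq2$ and $(g,H^n)=(1,1)$, the twist $\tau$ has infinite order.
\end{proposition}
\begin{proof}
Suppose $\tau^N$ is trivial, and form $(Y,D)$. Since $Y$ has a section, $H^1(Y)=H^1(M)=H^1(C)$. Let $\eta_1,\eta_2$ be a basis such that $\theta=\eta_1\eta_2$ is the point class of $C$.

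\smallskip\noindent\emph{Step 1: a relation in $H^*(Y)$.}
On $H=\PP(Q)$ we have $h^{n-1}=\theta h^{n-2}$, that is, $(h-\frac{\theta}{n-1})^{n-1}=0$. Put $\ell=Nu+\frac{\theta}{n-1}$. Then \eqref{eq:delta} gives $\delta(\delta-\ell)^{n-1}=0$. Substitute $y=\delta-\frac{n-1}n\ell$, and use $\ell^2=\frac{2N}{n-1}u\theta$ and $\ell^3=0$. The term linear in $\ell$ cancels, and we obtain
\begin{equation}\label{eq:rel}
y^n=\frac Nn\,u\theta\,y^{n-2}.
\end{equation}
Consequently $\int_Yy^{n+1}=\frac Nn\int_M\theta h^{n-1}=\frac Nn\neq0$.

\smallskip\noindent\emph{Step 2: curves of area one.}
Let $B\in H_2(M;\Z)$ be the class with $h(B)=\theta(B)=1$. A holomorphic curve in this class is irreducible and has degree one over $C$. So it is the section given by a quotient $E\to\Lambda$, with $\Lambda$ a line bundle of degree $1$. Let $E_0$ be the kernel, which has degree $0$.

The normal bundle of the section is $E_0^*\otimes\Lambda$, of degree $n-1$. Its first cohomology is dual to $\Hom(\Lambda,E_0)$. This group vanishes, because a line subbundle of $E$ of positive degree would give a quotient of degree at most $0$. So these curves are regular, and $c_1(B)=n-1$.

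They also cover $M$. Indeed, $E$ is indecomposable of degree one, so $M\cong\Sym^nC$ by \cite{At}, with $h$ the class of the divisors containing a given point. The curves $\{p+Z:p\in C\}$, for $Z\in\Sym^{n-1}C$, lie in the class $B$.

Choose compatible almost complex structures on the fibers of $Y$, equal to the complex structure of $M$ over a small disk and generic elsewhere. Let $\mathcal N$ be the space of unparametrized genus one curves of class $B$ in the fibers, with varying complex structure on the domain.

Since $\omega$ is integral and $\omega(B)=1$, a stable map in class $B$ has just one nonconstant component, and that component is simple. It is not rational, because $\theta(B)=1$. So it has genus one, and stability excludes further components. By Gromov compactness and transversality for simple curves \cite{MS}, $\mathcal N$ is a closed oriented manifold of dimension $2c_1(B)+2=2n$.

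The universal curve is a torus bundle $\mathcal C\to\mathcal N$, with an evaluation map $\ev:\mathcal C\to Y$ between manifolds of dimension $2n+2$. Over the small disk, $\ev$ is holomorphic and onto. Hence $\deg\ev>0$.

\smallskip\noindent\emph{Step 3: the contradiction.}
The class $\theta$ has degree one on the fibers of $\mathcal C$. So $H^*(\mathcal C)$ is a free $H^*(\mathcal N)$-module on the pullbacks of $1,\eta_1,\eta_2,\theta$. Write
$$\ev^*y=y_0+w+y_1\theta,$$
with $y_0\in H^2(\mathcal N)$, $y_1\in H^0(\mathcal N)$ and $w\in H^1(\mathcal N)\eta_1+H^1(\mathcal N)\eta_2$. The right side of \eqref{eq:rel} is a multiple of $\theta$. Comparing the other components gives $y_0^n=0$ and $y_0^{n-1}w=0$. Since $w\theta=0$ and $w^3=0$, it follows that
$$\ev^*y^{n+1}=y_0^{n+1}+(n+1)y_0^n(w+y_1\theta)+\tbinom{n+1}2y_0^{n-1}w^2=0.$$
This contradicts $\deg\ev\cdot\int_Yy^{n+1}\neq0$.
\end{proof}

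\section{Applications}\label{sec:app}

\subsection{Powers of fibered Dehn twists}
\begin{theorem}\label{thm:main}
Let $H$ be an adapted Donaldson hypersurface in $(M^{2n},\omega)$, $n\geq2$, dual to $k[\omega]$. Suppose that $\tau$ has finite order, or more generally that $SH^*(W;\Z)=0$. Then $k=1$, and there is an integer $r$ with $n/2\leq r\leq n$ and the following properties.
\begin{enumerate}
\item Some $A\in\pi_2(M)$ has $A\cdot H=1$ and $c_1(A)=r+1$.
\item Cup product with a class $U\in H^{2r}(W,P;\Z)$ is an isomorphism $H^*(W;\Z)\to H^{*+2r}(W,P;\Z)$. In particular $H^i(W;\Z)\cong H_{2n-2r-i}(W;\Z)$ for all $i$.
\item Over every field, $H^*(M)\to H^*(H)$ is onto, and
$$p_H=(1+t^2+\dots+t^{2r-2})\,p_W,\qquad p_M=(1+t^2+\dots+t^{2r})\,p_W.$$
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:vanish} we may assume $SH^*(W;\Z)=0$. Then $SH^*(W)$ vanishes over every field as well, and Proposition~\ref{prop:inv} applies with any of these coefficients. We begin with $\Z$.

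\smallskip\noindent\emph{The degree.}
Let $\gamma$ be a fiber of $\pi$. If $\gamma$ were not contractible in $W$, then $CF(F)$ would split by free homotopy classes, giving $V_1\cong V_0\oplus H^*(P)$. This is impossible, as $V_1$ and $V_0$ have the same finite rank. So $\gamma$ bounds a disk in $W$. Together with a normal disk to $H$ it gives $A_0\in\pi_2(M)$ with $1=A_0\cdot H=k\,\omega(A_0)$. Hence $k=1$.

\smallskip\noindent\emph{Proof of (2).}
Since $\mu$ is an isomorphism of $H^*(W)$-modules,
$$H^*(W,P)\big/\big(H^{>0}(W)\cdot H^*(W,P)\big)\cong\Z.$$
The left side is graded by cohomological degree, so it lies in a single degree $d$. Let $U\in H^d(W,P)$ represent a generator. Then $\mu(U)\in\pm1+H^{>0}(W)$ is a unit, so $U$ freely generates $H^*(W,P)$.

The map $\mu$ is even, so $d=2r$ for an integer $r$. As $W$ is Weinstein, $H^i(W,P)\cong H_{2n-i}(W)$ vanishes unless $n\leq i\leq2n$. This gives $n/2\leq r\leq n$. The last claim in (2) is Lefschetz duality.

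\smallskip\noindent\emph{Proof of (1).}
Write $c_1(\pi_2(W))=c_W\Z$. All orbits of $F$, $G$ and $F+G$ are contractible, so their Floer groups are graded by $\Z/2c_W\Z$. We may take $x$ homogeneous.

In a trivialization over the normal disk, the linearization of the loop $\phi_t$ along $\gamma$ has Maslov index $-1$. In a trivialization over the disk in $W$, it therefore has index $c_1(A_0)-1$. The substitution in Lemma~\ref{lem:local} shifts degrees by twice this index, so $|x|=-2(c_1(A_0)-1)$.

Now $\mu(U)$ is homogeneous of degree $2r+|x|$ and has a nonzero component in $H^0(W)$. Hence $c_1(A_0)\equiv r+1\pmod{c_W}$. Adding a suitable sphere in $W$ to $A_0$ gives $A$.

\smallskip\noindent\emph{Proof of (3).}
Work over a field. Let $I$ and $I'$ be the images of $H^*(W)$ and $H^*(H)$ in $H^*(P)$. Since $x_0$ is onto, $V_1=H^*(W)\cdot x$, and so the image of $V_1$ in $H^*(P)$ is $I$. Lemma~\ref{lem:lift} gives $I'\subset I$. The manifold $P$ bounds both $W$ and $\nu(H)$, so by Lefschetz duality both $I$ and $I'$ have dimension $\frac12\dim H^*(P)$. Hence $I=I'$.

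The Gysin sequence and the sequence of the pair $(W,P)$ now give exact sequences
\begin{gather*}
0\to H^{i-1}(P)/I^{i-1}\to H^{i-2}(H)\to H^i(H)\to I^i\to0,\\
0\to H^{i-1}(P)/I^{i-1}\to H^i(W,P)\to H^i(W)\to I^i\to0.
\end{gather*}
The isomorphism in (2) persists over every field. Comparing dimensions yields $(1-t^2)p_H=(1-t^{2r})p_W$.

Finally, $I=I'$ and the Mayer--Vietoris sequence show that $H^*(M)$ maps onto both $H^*(H)$ and $H^*(W)$. The kernel of the second map is $H^*(M,W)\cong H^{*-2}(H)$. So $p_M=p_W+t^2p_H$, which completes the proof.
\end{proof}

\begin{corollary}
If $k\geq2$, then $\tau$ has infinite order. If $c_1(M)=c[\omega]$ and $\tau$ has finite order, then $n/2+1\leq c\leq n+1$, and $\chi(H)=(c-1)\chi(W)$ and $\chi(M)=c\,\chi(W)$.
\end{corollary}
\begin{proof}
The first claim is part of the theorem. For the second, $c=c_1(A)=r+1$; now put $t=-1$ in (3).
\end{proof}

The following examples show that the bounds are sharp. They come from varieties with small dual; compare \cite{BJ}. Suppose that a pencil of hyperplane sections of a projective manifold $X$ has no singular members and has smooth base locus $H$ with $b_1(H)=0$. Applying Lemma~\ref{lem:family} to the blow-up of $X$ along $H$ shows that $\tau$ is trivial for each member $M$.

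\begin{example}
Let $n/2\leq r\leq n$, and let $X=\CP^{n-r}\times\CP^{r+1}$ in its Segre embedding. Singular hyperplane sections correspond to matrices of less than maximal rank. These have codimension $2r-n+2\geq2$, so a generic pencil avoids them. Here $M$ is a $\CP^r$-bundle and $H$ is a $\CP^{r-1}$-bundle over $\CP^{n-r}$. Thus every pair $(n,r)$ allowed by Theorem~\ref{thm:main} occurs with $\tau$ trivial.
\end{example}

\begin{example}
The dual variety of the Grassmannian $Gr(2,2j+1)$, $j\geq2$, consists of the skew forms of less than maximal rank, and has codimension $3$. A generic net of hyperplanes avoids it. So a generic hyperplane section $X$ has a pencil as above. Its members $M$ are simply connected, with $n=4j-4$ and $c=2j-1=n/2+1$. Hence the lower bound for $c$ is attained under the hypotheses of \cite{CDvK}.
\end{example}

\subsection{Surfaces and threefolds}
We need the following results from algebraic geometry.
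\begin{itemize}
\item[(a)] If $X$ is a projective manifold of dimension at most $3$, $L$ is ample and $K_X+L$ is nef, then $h^0(K_X+L)\neq0$ \cite{Ka,Ho}.
\item[(b)] On a smooth projective threefold, the contraction of an extremal ray of length at least $2$ is a map to a point or a curve, a $\CP^1$-bundle over a smooth surface, or the blow-up of a smooth point. In the last two cases the length is $2$ \cite{Mo}.
\item[(c)] A projective surface with $b_2=1$ is $\CP^2$ or a ball quotient \cite{Ya}.
\item[(d)] If a smooth ample divisor $H$ in a projective threefold $M$ is a $\CP^1$-bundle over a curve, then $(M,H)$ is a scroll over a curve, or $M$ is $\CP^3$ or a quadric. This is due to B\u adescu; see \cite{Liu} for a general statement.
\end{itemize}

\begin{theorem}\label{thm:class}
Let $H$ be a smooth ample divisor in a projective manifold $M$ of dimension $n\in\{2,3\}$. The following are equivalent.
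\begin{enumerate}
\item $\tau$ has finite order.
\item $\tau$ is trivial.
\item $(M,H)$ is $(\CP^n,\CP^{n-1})$, or a scroll over a curve of genus $g$ with $(g,H^n)\neq(0,n),(1,1)$.
\end{enumerate}
For scrolls over curves the equivalence holds in every dimension $n\geq2$.
\end{theorem}
\begin{proof}
The pair $(\CP^n,\CP^{n-1})$ has a circle action of normal degree one. So (3) implies (2), by Lemma~\ref{lem:loop} and Proposition~\ref{prop:scroll}. Clearly (2) implies (1).

A scroll with $(g,H^n)=(0,n)$ has $E=\OO(1)^n$. It is therefore $\CP^1\times\CP^{n-1}$ with a divisor of bidegree $(1,1)$. By Propositions~\ref{prop:prod} and~\ref{prop:ell}, $\tau$ has infinite order on both excluded scrolls. It remains to show that for $n\leq3$, condition (1) forces $(M,H)$ to be $(\CP^n,\CP^{n-1})$ or a scroll over a curve.

Take $r$ and $A$ from Theorem~\ref{thm:main}. Then $r=n$ or $r=n-1$. If $r=n$, then $b_2(M)=1$ and $-K_M$ is numerically equivalent to $(n+1)H$. The theorem of Kobayashi and Ochiai \cite{KO} gives $(M,H)=(\CP^n,\CP^{n-1})$.

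Let $r=n-1$. Over $\Q$ we then have $p_W=1+b_1(W)t+t^2$, and $b_2(M)=2$. We claim that $h^0(K_M+H)=0$. To see this, use the sequence $0\to K_M\to K_M+H\to K_H\to0$.
\begin{itemize}
\item For $n=2$, we have $h^0(K_M)=0$ because $b_2(M)=2$. Also $b_1(H)=b_1(M)$. By Kodaira vanishing, $h^0(K_M+H)=h^0(K_H)-h^1(K_M)=0$.
\item For $n=3$, we have $b_2(H)=2$, so $h^0(K_H)=0$. Also $b_3(M)=b_1(M)$, so $h^0(K_M)=0$ by the hard Lefschetz theorem.
\end{itemize}
By (a) and the cone theorem, $K_M+H$ is negative on an extremal ray. A minimal rational curve $\Gamma$ in this ray satisfies $-K_M\cdot\Gamma>H\cdot\Gamma\geq1$.

If $n=2$, then $\Gamma$ is not a $(-1)$-curve and $M\neq\CP^2$. So $\Gamma$ is the fiber of a $\CP^1$-bundle and $H\cdot\Gamma=1$. Thus $(M,H)$ is a scroll.

If $n=3$, we show that $H$ is birationally ruled, going through the cases in (b).
\begin{itemize}
\item Suppose the contraction maps to a point or a curve. Then $H$ is covered by contracted curves, on which $K_H$ is negative. So $H$ is ruled.
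\item Suppose $M$ is a $\CP^1$-bundle over a surface $S$. Then $H\cdot\Gamma=1$, so $H$ is birational to $S$, and $b_2(S)=1$. If $S$ were a ball quotient, then $\pi_2(M)$ would be generated by $\Gamma$. This would force $A=\Gamma$, whereas $c_1(A)=3$ and $c_1(\Gamma)=2$. By (c), $S=\CP^2$.
\item Suppose $M$ is the blow-up of a smooth threefold $M'$ at a point. Then $H\cdot\Gamma=1$, so the image $H'$ of $H$ is smooth. It is ample because $b_2(M')=1$. By birational invariance $h^0(K_{M'})=h^0(K_{H'})=0$, so $h^0(K_{M'}+H')=0$. By (a), $-(K_{M'}+H')$ is ample. So $H'$ is a del Pezzo surface, and $H$ is rational.
\end{itemize}
A birationally ruled surface with $b_2=2$ is a $\CP^1$-bundle over a curve. Since $b_2(M)=2$, statement (d) shows that $(M,H)$ is a scroll.
\end{proof}

We do not have a classification for $n\geq4$. For example, a hyperplane section of $Gr(2,5)$ satisfies the conclusions of Theorem~\ref{thm:main}, and we do not know the order of $\tau$ on its complement.

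\subsection{Smoothly trivial twists on subcritical domains}
\begin{theorem}\label{thm:sub}
Let $H\subset\CP^a\times\CP^b$ be a smooth divisor of bidegree $(1,1)$, with $1\leq a<b$. Then $W$ is subcritical, $\tau$ is smoothly isotopic to the identity relative to the boundary, and $\tau$ has infinite symplectic order.
\end{theorem}
\begin{proof}
The last claim is Proposition~\ref{prop:prod}.

The first is known \cite{BC} and can be seen directly. In suitable coordinates, $H=\{\sum_{i=0}^az_iw_i=0\}$. The plurisubharmonic function
$$-\log\frac{|\sum_{i=0}^az_iw_i|^2}{|z|^2|w|^2}$$
on $M-H$ is Morse--Bott. Its only critical manifold is the minimum $\{[w]=[\bar z:0]\}\cong\CP^a$. A Morse perturbation has indices at most $2a<a+b$.

For the second claim, write $M=\PP(E)$ and $H=\PP(Q)$ over $\CP^a$, with $E=\OO(1)^{b+1}$ and $Q=E/\OO$. Choose a smooth splitting $E\cong\OO\oplus Q$. Rotating the first summand gives a smooth circle action on $M$ that fixes $H$ and has normal degree $\pm1$. The argument of Lemma~\ref{lem:loop}, with diffeomorphisms in place of symplectomorphisms, shows that $\tau$ is smoothly isotopic to the identity relative to the boundary.
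\end{proof}

\end{document}
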